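\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opX}{\mathcal{L}(X)}
\newcommand{\MX}{\mathcal{M}_X}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}{\Huge Commutators on symmetric spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a Banach space not containing $\ell_1$. Suppose that $X$ has a symmetric basis and $1/p_X-1/q_X<3/4$, or that $X$ is a separable rearrangement invariant space on $[0,1]$ with non-trivial Boyd indices. Then the non-commutators on $X$ are exactly the operators $\lambda I+K$ with $\lambda\neq0$ and $K$ in the largest ideal of $\opX$. No Pe\l czy\'nski decomposition is assumed.
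\end{abstract}

\section{Introduction}

An operator on a Banach space $X$ is a commutator if it equals
$$
[A,B]=AB-BA
$$
for some $A,B\in\opX$. Wintner's theorem \cite{W}, applied in a quotient of $\opX$, shows that $\lambda I+K$ is never a commutator when $\lambda\ne0$ and $K$ lies in a proper ideal. If there are no other non-commutators, $X$ is called a \emph{Wintner space}.

Brown and Pearcy \cite{BP} proved that $\ell_2$ is a Wintner space. The same was then shown for $\ell_p$, $1<p<\infty$, and $c_0$ by Apostol \cite{A1,A2}, for $\ell_1$ by Dosev \cite{D}, for $\ell_\infty$ by Dosev and Johnson \cite{DJ}, and for $L_p$ by Dosev, Johnson and Schechtman \cite{DJS}. Later examples are the spaces $(\sum\ell_q)_p$ \cite{CJZ,Z} and the Schatten classes (see \cite{HSY} and its references). Not every infinite dimensional space is a Wintner space \cite{DJS}.

Each of these examples has a Pe\l czy\'nski decomposition $X\simeq(\sum X)_p$. The general conjecture in \cite{DJ} is stated under that hypothesis, and the proofs depend on it because they form infinite direct sums $S\oplus S\oplus\cdots$. A space with a symmetric basis, however, need not even contain $c_0$ or any $\ell_p$ \cite{FJ}. To our knowledge the commutators have not been classified on Orlicz or Lorentz spaces, apart from the cases above.

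We extend the Brown--Pearcy theorem to large classes of symmetric spaces. Write $p_X\le q_X$ for the Boyd indices of $X$ and, as in \cite{DJ}, put
$$
\MX=\{T\in\opX: I\ \text{does not factor through}\ T\}.
$$

\begin{theorem}\label{main}
Let $X$ be a complex Banach space which does not contain $\ell_1$. Assume that either
\begin{itemize}
\item[(i)] $X$ has a symmetric basis and $1/p_X-1/q_X<3/4$, or
\item[(ii)] $X$ is a separable rearrangement invariant (r.i.) space on $[0,1]$ with $1<p_X\le q_X<\infty$.
\end{itemize}
Then $\MX$ is the largest ideal in $\opX$, and $T\in\opX$ is a commutator if and only if $T-\lambda I\notin\MX$ for every $\lambda\ne0$.
\end{theorem}

Case (i) covers every space with a symmetric basis and type greater than $4/3$. It also covers the spaces $\ell_{p,q}$ for $1<p,q<\infty$, the Lorentz spaces $d(w,p)$ for $p>4/3$ and every weight, and the reflexive Orlicz sequence spaces whose indices satisfy the stated inequality. It even applies to spaces containing neither $c_0$ nor any $\ell_p$, such as the $2$-convexification of the symmetric space of \cite{FJ}. Case (ii) covers every superreflexive r.i.\ space on $[0,1]$, in particular all reflexive Orlicz spaces and $L_{p,q}$ for $1<p,q<\infty$. We do not know whether the restrictions on $\ell_1$ and on the indices are needed.

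The proof has three steps.
\begin{itemize}
\item If $\|S\oplus\cdots\oplus S\|=O(N^\alpha\|S\|)$ for $N$ summands and some $\alpha<3/4$, then every operator matrix with absolutely summable entries is a commutator.
\item It follows that $T$ is a commutator as soon as its compression to one complemented copy of $X$ is compact.
\item Every operator not excluded by Wintner's theorem has such a compression.
\end{itemize}
The first step is the main new point. Its two factors are perturbations of a commuting pair whose joint spectrum is a Cantor set in $\C^2$ of dimension close to $4$, and the perturbations solve a quadratic equation.

Several ingredients come from earlier work. The idea of spreading a corner thinly over many coordinates goes back to Anderson \cite{An}. Factors with a self-similar spectrum in the plane were used by Johnson, Ozawa and Schechtman \cite{JOS}. Our use of the Haar system follows \cite{AEO,JMST}. That $\MX$ is an ideal for these spaces is essentially known (\cite{CL} for (i), \cite{JMST,LS} for (ii)), and we recover it along the way.

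\section{Notation and basic results}

Scalars are complex, and $C$ denotes a constant which may change from line to line. A \emph{compression} of $T\in\opX$ is an operator $QTJ$, where $J,Q\in\opX$ and $QJ=I$. A compression of a compression of $T$ is a compression of $T$, and compressions of elements of $\MX$ belong to $\MX$. We use the following fact from \cite[Proposition 5.1]{DJ}: if $T$ and $I-T$ never both belong to $\MX$, then $\MX$ is the largest ideal in $\opX$, and so is closed.

The first lemma is well known (see \cite[Lemma 19]{D}).

\begin{lemma}\label{blocks}
If both diagonal entries of an operator on $W_0\oplus W_1$ are commutators, then so is the operator.
\end{lemma}
\begin{proof}
Write the diagonal entries as $[A_0,B_0]$ and $[A_1,B_1]$ with $\|A_0\|,\|A_1\|<1/2$, and put $A=A_0\oplus(I+A_1)$. The maps $S\mapsto A_0S-S(I+A_1)$ and $S\mapsto(I+A_1)S-SA_0$ are invertible by the Neumann series. So the off-diagonal entries of a matrix $B$ with diagonal $B_0,B_1$ can be chosen to make $[A,B]$ the given operator.
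\end{proof}

\begin{lemma}\label{zero}
Suppose that $X\simeq X\oplus X$ and that $\MX$ is an ideal. If $T\notin\C I+\MX$, then $0$ is a compression of $T$.
\end{lemma}
\begin{proof}
The Banach algebra $\opX/\MX$ is simple and unital. Its centre is therefore a field, and equals $\C$ by the Gelfand--Mazur theorem. Hence $T$ is not central modulo $\MX$.

Since $X\simeq X\oplus X$, the algebra $\opX$ is generated by projections: an off-diagonal entry is a difference of two projections, and a diagonal entry is a product of two off-diagonal ones. Thus
$$
[T,P]=(I-P)TP-PT(I-P)\notin\MX
$$
for some projection $P$. Replacing $P$ by $I-P$ if necessary, we have $PT(I-P)\notin\MX$. This gives operators $R=RP$ and $J=(I-P)J$ with $RTJ=I$ and $RJ=0$. For $Q=RT-RT^2JR$ we get $QJ=I$ and $QTJ=0$.
\end{proof}

\begin{definition}
A \emph{symmetric decomposition} of $X$ consists of operators $s_k,t_k\in\opX$, $k\ge0$, such that
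\begin{itemize}
\item $t_ks_l=\delta_{kl}I$, and $\sum_ks_kt_k=I$ strongly;
\item the series $\sum_{k\in\Lambda}s_{\rho(k)}t_k$ converge strongly, to operators which are bounded uniformly over all sets of indices $\Lambda$ and all injections $\rho$.
\end{itemize}
It has \emph{growth} $\alpha$ if $\|\sum_{k<N}s_kSt_k\|\le CN^\alpha\|S\|$ for all $N$ and all $S\in\opX$.
\end{definition}

For such a decomposition the $s_k$ and $t_k$ are uniformly bounded. Any infinite family of the subspaces $s_kX$ spans a complemented copy of $X$, so that $X\simeq X\oplus X$. The decomposition may be indexed by any countably infinite set.

\begin{lemma}\label{compact}
Suppose that $X$ has a symmetric decomposition and does not contain $\ell_1$. If $K\in\opX$ is compact, then $\|t_kK\|\to0$ and $\|Ks_k\|\to0$. Moreover $\MX+K=\MX$.
\end{lemma}
\begin{proof}
The first limit holds because $t_k\to0$ strongly. If the second fails, there are unit vectors $x_k$ such that $Ks_kx_k$ has a non-zero limit along a subsequence. Some functional is then bounded away from zero on a subsequence of the bounded unconditional sequence $(s_kx_k)$, and that subsequence spans $\ell_1$. Finally, if $RTJ=I$, then $t_kR(T+K)Js_k\to I$ in norm, so $T+K\notin\MX$.
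\end{proof}

\section{Commutators on spaces with a symmetric decomposition}

We begin with a division lemma in a commutative algebra. Let $\Gamma$ be the direct sum of countably many copies of $\mathbb Z_2$, with generators $\gamma_{n,j}$ for $n\ge0$ and $1\le j\le4$. Let $\Gamma_n$ be the subgroup generated by the $\gamma_{m,j}$ with $m<n$, so that $|\Gamma_n|=16^n$. A character of $\Gamma$ is a family of signs $\omega=(\omega_{n,j})$.

We identify each element of the convolution algebra $\W=\ell_1(\Gamma\times\Gamma)$ with its Fourier transform, a function of two characters $\omega,\omega'$. Fix $0<\theta<1/2$ and define $a,b\in\ell_1(\Gamma)$ by
$$
a(\omega)=\sum_{n\geq0}\theta^n(\omega_{n,1}+i\omega_{n,2}),\qquad
b(\omega)=\sum_{n\geq0}\theta^n(\omega_{n,3}+i\omega_{n,4}).
$$
The functions $u=a(\omega)-a(\omega')$ and $v=b(\omega)-b(\omega')$ belong to $\W$. Let $\pi_n\in\W$ be the uniform probability on $\{(k,k):k\in\Gamma_n\}$. As a function, $\pi_n$ equals $1$ if $\omega$ and $\omega'$ agree on $\Gamma_n$, and $0$ otherwise. In particular $\pi_0=1$.

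\begin{lemma}\label{division}
There are $f_n,g_n\in\W$ with $\|f_n\|+\|g_n\|\le C\theta^{-n}$ such that
$$
(uf_n+vg_n)\pi_n=\pi_n-\pi_{n+1}\qquad(n\ge0).
$$
\end{lemma}
\begin{proof}
If $\omega_{0,j}\ne\omega'_{0,j}$ for some $j$, then
$$
\Big|\sum_n\theta^n(\omega_{n,j}-\omega'_{n,j})\Big|\ge2-\frac{2\theta}{1-\theta}>0,
$$
so $u$ and $v$ do not both vanish. Hence $h=|u|^2+|v|^2+\pi_1$ has no zeros, and it is invertible in $\W$ by Wiener's lemma. The elements $f=\bar u(1-\pi_1)h^{-1}$ and $g=\bar v(1-\pi_1)h^{-1}$ satisfy $uf+vg=1-\pi_1$.

Let $\sigma$ be the isometric endomorphism of $\W$ induced by $\gamma_{n,j}\mapsto\gamma_{n+1,j}$. Then
$$
u\pi_n=\theta^n\sigma^n(u)\pi_n,\qquad v\pi_n=\theta^n\sigma^n(v)\pi_n,\qquad\sigma^n(\pi_1)\pi_n=\pi_{n+1}.
$$
Take $f_n=\theta^{-n}\sigma^n(f)$ and $g_n=\theta^{-n}\sigma^n(g)$.
\end{proof}

\begin{theorem}\label{summable}
Let $X$ have a symmetric decomposition of growth $\alpha<3/4$. Then every $T\in\opX$ with $\sum_{k,l}\|t_kTs_l\|<\infty$ is a commutator.
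\end{theorem}
\begin{proof}
Index the decomposition by $\Gamma$, and choose $\theta$ with
\begin{equation}\label{theta}
\max(1/4,\,16^{\alpha-1})<\theta<1/2.
\end{equation}
The operators $U_k=\sum_ls_{k+l}t_l$ form a bounded representation of $\Gamma$. Let $A,B\in\opX$ be the images of $a,b$ under it, so that $[A,B]=0$. The algebra $\W$ acts boundedly on $\opX$ by
$$
f\cdot Y=\sum_{k,l}c_{kl}\,U_kYU_l,
$$
where $(c_{kl})$ are the coefficients of $f$. For this action $u\cdot Y=[A,Y]$ and $v\cdot Y=[B,Y]$.

Write $Y_{kl}=t_kYs_l$, and let $\Nn$ be the Banach space of operators with $\|Y\|_1=\sum_{k,l}\|Y_{kl}\|<\infty$. Each $Y\in\Nn$ is the norm convergent sum $\sum s_kY_{kl}t_l$. We also use the norm
$$
|Y|=\max\Big(\sup_k\sum_l\|Y_{kl}\|,\ \sup_l\sum_k\|Y_{kl}\|\Big).
$$
Multiplication by $U_k$ on either side permutes rows or columns. Hence $\W$ acts contractively for both $\|\cdot\|_1$ and $|\cdot|$. Matrix multiplication gives
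\begin{equation}\label{product}
\|YY'\|_1\le\min\big(\|Y\|_1|Y'|,\ |Y|\,\|Y'\|_1\big).
\end{equation}
For a matrix with a single non-zero entry $S$ we have
$$
\pi_n\cdot(s_kSt_l)=16^{-n}\,U_k\Big(\sum_{j\in\Gamma_n}s_jSt_j\Big)U_l.
$$
Summing over the entries of $Y\in\Nn$, we obtain
\begin{equation}\label{average}
\|\pi_n\cdot Y\|\le C\,16^{(\alpha-1)n}\|Y\|_1,\qquad|\pi_n\cdot Y|\le16^{-n}\|Y\|_1.
\end{equation}

\noindent\textbf{The linear equation.} For $Y\in\Nn$ put
$$
F_n(Y)=-(g_n\pi_n)\cdot Y,\qquad G_n(Y)=(f_n\pi_n)\cdot Y.
$$
By (\ref{average}), both have operator norm at most $C(16^{\alpha-1}/\theta)^n\|Y\|_1$. So, by (\ref{theta}), the series $F(Y)=\sum_nF_n(Y)$ and $G(Y)=\sum_nG_n(Y)$ converge absolutely in $\opX$. Lemma \ref{division} and the fact that $\|\pi_n\cdot Y\|\to0$ give
\begin{equation}\label{linear}
[A,G(Y)]+[F(Y),B]=\sum_{n\geq 0}(\pi_n-\pi_{n+1})\cdot Y=Y.
\end{equation}

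\noindent\textbf{The quadratic term.} If $H$ is $F_n(Y)$ or $G_n(Y)$, then
$$
\|H\|_1\le C\theta^{-n}\|Y\|_1,\qquad|H|\le C\theta^{-n}16^{-n}\|Y\|_1.
$$
By (\ref{product}), for $Y,Y'\in\Nn$,
$$
\big\|[F_n(Y),G_m(Y')]\big\|_1\le C\theta^{-n-m}16^{-\max(n,m)}\|Y\|_1\|Y'\|_1
\le C(4\theta)^{-n-m}\|Y\|_1\|Y'\|_1.
$$
Since $4\theta>1$, these bounds are summable over $n$ and $m$. Therefore $\Phi(Y,Y')=[F(Y),G(Y')]$ is a bounded bilinear map from $\Nn\times\Nn$ to $\Nn$.

A scalar multiple of a commutator is a commutator, so we may assume that $8\|\Phi\|\|T\|_1\le1$. Then $Y\mapsto T-\Phi(Y,Y)$ is a strict contraction of the closed ball of radius $2\|T\|_1$ in $\Nn$ into itself. For its fixed point $Y$, equation (\ref{linear}) yields
$$
[A+F(Y),\,B+G(Y)]=Y+\Phi(Y,Y)=T.\qedhere
$$
\end{proof}

\begin{corollary}\label{twosided}
Suppose that $X$ does not contain $\ell_1$ and has a symmetric decomposition of growth $\alpha<3/4$. If $QJ=I$ and both $TJ$ and $QT$ are compact, then $T$ is a commutator.
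\end{corollary}
\begin{proof}
By Lemma \ref{compact} there are $k_1<k_2<\cdots$, omitting infinitely many integers, with $\|TJs_{k_j}\|+\|t_{k_j}QT\|\le2^{-j}$. Consider the projection $P=J(\sum_js_{k_j}t_{k_j})Q$. Its kernel is the direct sum of $\ker Q$ and a copy of $X$, and so is isomorphic to $\ker Q\oplus JX=X$.

Let $s_0':X\to\ker P$ be an onto isomorphism and let $t_0'=(s_0')^{-1}(I-P)$. For $j\ge1$ put $s_j'=Js_{k_j}$ and $t_j'=t_{k_j}Q$. Then $V=\sum_{j\ge0}s_jt_j'$ is invertible, with inverse $\sum_{j\ge0}s_j't_j$. The entries of $VTV^{-1}$ are the operators $t_i'Ts_j'$, whose norms are at most $C2^{-\max(i,j)}$. Theorem \ref{summable} applies.
\end{proof}

We next weaken the hypothesis to compactness of $QTJ$ alone. This uses a simple form of the strategic reproducibility of \cite{LMMS}.

\begin{definition}
A basis $(e_j)_{j\ge1}$ of $X$ is \emph{movable} if for each $j$ there are a weakly null sequence $(g_{j,m})_{m\ge j}$ in $X$ and a weak$^*$ null sequence $(g^*_{j,m})_{m\ge j}$ in $X^*$ with the following property. Whenever $m(1)<m(2)<\cdots$, the formulas
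$$
Je_j=g_{j,m(j)},\qquad Qx=\sum_jg^*_{j,m(j)}(x)\,e_j
$$
define bounded operators with $QJ=I$.

The space $X$ is \emph{admissible} if
\begin{itemize}
\item it does not contain $\ell_1$;
\item it has a symmetric decomposition of growth less than $3/4$;
\item it has a movable unconditional basis such that $W\oplus X\simeq X$ for every subspace $W$ spanned by a subset of the basis.
\end{itemize}
\end{definition}

Movability is unaffected by normalizing the basis. By James' theorem, an unconditional basis of an admissible space is shrinking.

\begin{theorem}\label{corner}
If $X$ is admissible and $T\in\opX$ has a compact compression, then $T$ is a commutator.
\end{theorem}
\begin{proof}
Let $QTJ$ be compact. Split $JX$ into three copies of $X$ and add one of them to $\ker Q$. This gives
$$
X=H\oplus Y_0\oplus Y_1,
$$
where all three summands are isomorphic to $X$. If $P,P_0,P_1$ are the corresponding projections, then $P_0TP_0$ and $P_1TP_1$ are compact. Transfer the normalized movable basis to each summand. For $\Lambda\subset\N$, let $E_\Lambda$ be the basis projection on $H$.

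Run through the pairs $(c,j)$ in the order $(0,1),(1,1),(0,2),(1,2),\dots$. We choose integers $m(c,j)$, increasing in $j$, and successive finite intervals $I_{c,j}\subset\N$. With $g_{j,m}$ and $g^*_{j,m}$ taken in $Y_c$ and $Y_c^*$, set
$$
x_{c,j}=PTg_{j,m(c,j)}\in H,\qquad\varphi_{c,j}=g^*_{j,m(c,j)}P_cT|_H\in H^*.
$$
We require that
\begin{equation}\label{hump}
\|x_{c,j}-E_{I_{c,j}}x_{c,j}\|+\|\varphi_{c,j}-\varphi_{c,j}E_{I_{c,j}}\|\le2^{-j}.
\end{equation}
To achieve this, note that as $m(c,j)\to\infty$ the vector tends weakly to $0$ and the functional tends weak$^*$ to $0$. Both are therefore eventually small on the finite initial segment of coordinates already used. Once $m(c,j)$ is fixed, both have small tails, since the basis is shrinking.

Let $J_c:X\to Y_c$ and $Q_c:Y_c\to X$ be the operators determined by the sequence $(m(c,j))_j$. Partition $\N$ into $\Lambda_0$ and $\Lambda_1$ so that $I_{c,j}\subset\Lambda_{1-c}$ for all $c$ and $j$. Put
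$$
W_c=E_{\Lambda_c}H\oplus Y_c.
$$
Then $X=W_0\oplus W_1$, and $W_c\simeq X$ by admissibility.

By (\ref{hump}) and unconditionality, $E_{\Lambda_c}x_{c,j}$ and $\varphi_{c,j}E_{\Lambda_c}$ have norm at most $C2^{-j}$. Hence $E_{\Lambda_c}PTJ_c$ and $Q_cP_cTE_{\Lambda_c}$ are nuclear. Let $T_c$ be the diagonal entry of $T$ on $W_c$. Since $P_cTP_c$ is compact, both $T_cJ_c$ and $Q_cP_cT_c$ are compact, while $(Q_cP_c)J_c=I$. By Corollary \ref{twosided}, $T_0$ and $T_1$ are commutators, and Lemma \ref{blocks} completes the proof.
\end{proof}

\begin{corollary}\label{criterion}
Let $X$ be admissible, and suppose that every element of $\MX$ has a compact compression. Then the conclusion of Theorem \ref{main} holds for $X$.
\end{corollary}
\begin{proof}
If $T\in\MX$ and $QTJ=K$ is compact, then $Q(I-T)J=I-K\notin\MX$ by Lemma \ref{compact}. So $I-T\notin\MX$, and therefore $\MX$ is the largest ideal.

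By Wintner's theorem, $T$ is not a commutator if $T-\lambda I\in\MX$ for some $\lambda\ne0$. Any other operator lies either in $\MX$ or outside $\C I+\MX$. It has a compact compression, by hypothesis in the first case and by Lemma \ref{zero} in the second. So it is a commutator by Theorem \ref{corner}.
\end{proof}

\section{Operators on symmetric spaces}

It remains to verify the hypotheses of Corollary \ref{criterion}. We use Krivine's inequality \cite[Theorem 1.f.14]{LT}: for every operator $S$ on a Banach lattice,
\begin{equation}\label{krivine}
\Big\|\Big(\sum|Sx_k|^2\Big)^{1/2}\Big\|\le C\|S\|\,\Big\|\Big(\sum|x_k|^2\Big)^{1/2}\Big\|.
\end{equation}

\begin{lemma}\label{diagonal}
If $X$ has a movable basis, then every $T\in\opX$ has a compression $D+K$ with $D$ diagonal and $K$ compact.
\end{lemma}
\begin{proof}
Normalize the basis, and choose $m(j)$ recursively so that
$$
|g^*_{i,m(i)}(Tg_{j,m(j)})|+|g^*_{j,m(j)}(Tg_{i,m(i)})|\le2^{-j}\qquad(i<j).
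$$
The off-diagonal entries of $QTJ$ are then absolutely summable, so they define a nuclear operator $K$.
\end{proof}

\begin{proposition}\label{sequence}
A space as in Theorem \ref{main}(i) satisfies the hypotheses of Corollary \ref{criterion}.
\end{proposition}
\begin{proof}
Renorm $X$ so that its basis $(e_j)$ is $1$-symmetric. The basis is shrinking, hence weakly null, so it is movable with $g_{j,m}=e_m$ and $g_{j,m}^*=e_m^*$. Symmetry gives $W\oplus X\simeq X$ for every coordinate subspace $W$.

Let $T\in\MX$, and take $D+K$ from Lemma \ref{diagonal}. Compressing to a subsequence on which the entries of $D$ converge, we get a compression of $T$ of the form $\lambda I$ plus a compact operator. Lemma \ref{compact} forces $\lambda=0$, once we know that $X$ has a symmetric decomposition.

A partition of $\N$ into infinitely many infinite sets provides such a decomposition, and we now estimate its growth. Let $\Delta_m$ be the dilation which repeats each coordinate $m$ times. By the definition of the Boyd indices, if $\mu>1/p_X$ and $\nu<1/q_X$, then
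\begin{equation}\label{boyd}
C^{-1}m^\nu\|x\|\le\|\Delta_mx\|\le Cm^\mu\|x\|.
\end{equation}
We can choose $\mu$ and $\nu$ so that, in addition, $\nu<1/2<\mu$ and $\mu-\nu<3/4$. Indeed, the difference $\max(1/p_X,1/2)-\min(1/q_X,1/2)$ either equals $1/p_X-1/q_X$ or is at most $1/2$.

Given $y_1,\dots,y_N\in X$, let $y$ be the sum of disjoint copies of these vectors, and let $z=(\sum|y_k|^2)^{1/2}$. For each coordinate $i$, arrange the numbers $|y_k(i)|$ in decreasing order as $w_1(i)\ge\dots\ge w_N(i)$. The disjoint sum of $w_1,\dots,w_N$ has the same norm as $y$, and $w_j\le j^{-1/2}z$. Grouping the indices $j$ dyadically gives
$$
\|y\|\le\sum_{2^l\le N}2^{-l/2}\|\Delta_{2^l}z\|\le CN^{\mu-1/2}\|z\|.
$$
On the other hand, $z\le\sum_{2^l\le N}2^{l/2}w_{2^l}$ and $\|\Delta_{2^l}w_{2^l}\|\le\|y\|$. So by (\ref{boyd}),
$$
\|z\|\le C\sum_{2^l\le N}2^{l/2}2^{-l\nu}\|y\|\le CN^{1/2-\nu}\|y\|.
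$$
Apply the first estimate to the vectors $Sy_k$, then (\ref{krivine}), and then the second estimate. This shows that the decomposition has growth $\mu-\nu<3/4$.
\end{proof}

\begin{proposition}\label{function}
A space as in Theorem \ref{main}(ii) satisfies the hypotheses of Corollary \ref{criterion}.
\end{proposition}
\begin{proof}
Let $(h_j)_{j\ge1}$ be the Haar system, with $|h_j|=\one_{K_j}$. We also write $h_I$ for the mean zero Haar function on a dyadic interval $I$, and $r_m=\sum_{|I|=2^{-m}}h_I$ for the Rademacher functions. We identify $X^*$ with a function space through $\langle x,y\rangle=\int xy$.

Since the Boyd indices are non-trivial, the following facts hold \cite[2.c.6, 2.d.1 and 2.d.4]{LT}. The Haar system is an unconditional basis of $X$. The space $X$ is isomorphic to $X(\ell_2)$, the space of sequences $(x_k)$ normed by $\|(\sum|x_k|^2)^{1/2}\|$. For finite sums, both in $X$ and in $X^*$,
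\begin{equation}\label{square}
\Big\|\sum a_jh_j\Big\|\approx\Big\|\Big(\sum|a_j|^2\one_{K_j}\Big)^{1/2}\Big\|.
\end{equation}

\noindent\textbf{Admissibility.} The coordinates of $X(\ell_2)$ give a symmetric decomposition of $X$, which has growth $0$ by (\ref{krivine}). Let $W$ be the range of a projection $P$ on $X$. By (\ref{krivine}), $P$ acts coordinatewise as a bounded projection on $X(\ell_2)$. Its range $W'$ there satisfies $W\oplus W'\simeq W'$, by the shift. Hence $W\oplus X\simeq X$.

Now let $(\one_{B_j})$ have the same joint distribution as $(\one_{K_j})$. Let $m(1)<m(2)<\cdots$ be such that $B_j$ is a union of dyadic intervals of length $2^{-m(j)}$. Put $g_j=\one_{B_j}r_{m(j)}$ and
\begin{equation}\label{JQ}
Jh_j=g_j,\qquad Qx=\sum_j|K_j|^{-1}\langle x,g_j\rangle h_j.
\end{equation}
The square functions of $\sum a_jh_j$ and $\sum a_jg_j$ have the same distribution. So, by (\ref{square}), $J$ is bounded on finite Haar sums for the norms of both $X$ and $X^*$. Since $\langle Qx,y\rangle=\langle x,Jy\rangle$ for such sums, $Q$ is bounded on $X$, and clearly $QJ=I$.

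Both $X$ and $X^*$ are contained in $L_1$. Hence, as $m\to\infty$, the functions $\one_{K_j}r_m$ tend to $0$ weakly in $X$ and weak$^*$ in $X^*$. Taking $B_j=K_j$ shows that the Haar basis is movable. Thus $X$ is admissible.

\medskip
\noindent\textbf{Compact compressions.} Let $T\in\MX$, and take $D+K$ from Lemma \ref{diagonal}. Then $D\in\MX$ by Lemma \ref{compact}, and it suffices to find a compact compression of $D$. Write $Dh_I=d_Ih_I$ and
$$
\phi_m=\sum_{|I|=2^{-m}}d_I\one_I.
$$
These functions are bounded in $L_\infty$, so they converge weak$^*$ to some $\phi$ along an infinite set $M\subset\N$. For the operators in (\ref{JQ}), $QDJ$ is diagonal, with entries $|K_j|^{-1}\int_{B_j}\phi_{m(j)}$.

We claim that $\phi=0$. Otherwise $\lambda=\int\phi w\ne0$ for some Walsh function $w$. Since $\int\psi r_n\to0$ for every $\psi\in L_1$, we can choose $n_0<n_1<\cdots$ such that
$$
\sum_{\Lambda}\Big|\int\phi w\prod_{i\in\Lambda}r_{n_i}\Big|<|\lambda|/2,
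$$
where the sum is over all non-empty finite sets $\Lambda$. Each $\one_{K_j}$ is a product of the form $\prod_{i<l}(1\pm r_i)/2$. Define $B_j$ by replacing $r_i$ with $r_{n_i}$ in this product. The joint distribution is unchanged, and expanding the product gives
$$
|K_j|^{-1}\Big|\int_{B_j}\phi w\Big|\ge|\lambda|/2.
$$
Choose $m(j)\in M$ increasing so rapidly that $w$ and $\one_{B_j}$ are constant on dyadic intervals of length $2^{-m(j)}$, and that
$$
|K_j|^{-1}\Big|\int_{B_j}\phi_{m(j)}w\Big|\ge|\lambda|/4.
$$
Let $D_w$ be the diagonal operator which multiplies $h_I$ by the value of $w$ on $I$ when $w$ is constant on $I$, and fixes the other Haar functions. It is bounded by unconditionality. The operator $QD_wDJ$ is diagonal, with entries of modulus at least $|\lambda|/4$, so it is invertible. This contradicts $D\in\MX$ and proves the claim.

Finally take $B_j=K_j$. Since $\phi=0$, we can choose $m(j)\in M$ so that $|K_j|^{-1}\int_{K_j}\phi_{m(j)}\to0$. Then $QDJ$ is compact.
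\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{sequence} and \ref{function} with Corollary \ref{criterion}.
\end{proof}

\section{Remarks and problems}

The constant $3/4$ comes from counting dimensions. Averaging over a group of order $N$ multiplies the norm of a single entry by at most $CN^{\alpha-1}$. Separating the $N$ spectral subspaces of that group costs about $N^{1/4}$, because their spectra must fit into a bounded subset of $\C^2=\mathbb R^4$. Using only one of the two factors to separate them would give $1/2$ in place of $3/4$. We do not know whether $3/4$ is optimal in Theorem \ref{summable}.

For a space with a symmetric basis and no copy of $\ell_1$, the condition on the indices is used only in Theorem \ref{summable}. The basic test case for removing it is the following.

\medskip
\noindent\textbf{Problem 1.} Let $X$ have a symmetric basis. Is $S\oplus0$ a commutator on $X\oplus X$ for every $S\in\opX$?
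\medskip

Theorem \ref{summable} and Lemma \ref{zero} do not require the absence of $\ell_1$. The main use of that assumption is in (\ref{hump}), where functionals must have small tails.

\medskip
\noindent\textbf{Problem 2.} Are the Lorentz spaces $d(w,1)$ and $L_{p,1}[0,1]$, $1<p<\infty$, Wintner spaces? What about separable r.i.\ spaces on $[0,1]$ with a trivial Boyd index, other than $L_1$?

\end{document}
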